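# Evasive subspaces of optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the upper bounds for evasive and $h$-scattered subspaces of $\mathbb F_{q^m}^n$ are attained for all $q,m,h$ once $n$ is large, with no divisibility hypothesis. In particular, scattered subspaces of dimension $\lfloor mn/2\rfloor$ exist for all $q$ and $m$ whenever $n\ge 6m$. The new case is $mn$ odd, and there the construction is explicit. We also improve the existence theorem of Gruica, Ravagnani, Sheekey and Zullo for arbitrary spreads, and show that the improved bound is exact over large fields for a wide range of parameters.

## 1. Introduction

Throughout,
$$F=\mathbb F_q,\quad L=\mathbb F_{q^m},\quad X=L^n,\quad N=mn,\quad 1\le h<m,\quad a=h+1.$$
Subspaces and dimensions are over $F$ unless stated otherwise, and $\operatorname{Tr}$ is the trace of $L/F$.

An *$m$-spread* $\mathcal A$ is a set of $m$-dimensional subspaces that partition $X\setminus\{0\}$. A subspace $U$ is *$(\mathcal A,h)$-evasive* if $\dim(U\cap S)\le h$ for all $S\in\mathcal A$. The Desarguesian spread $\mathcal D$ consists of the one-dimensional $L$-subspaces, and *scattered* means $(\mathcal D,1)$-evasive. For $n>h$, a subspace is *$h$-scattered* if it spans $X$ over $L$ and meets every $L$-subspace of $L$-dimension $h$ in dimension at most $h$.

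By [BCMT, Cor. 4.9] and [CMPZ2, Thm. 2.3],
$$\dim U\le\Big\lfloor \frac{hmn}{h+1}\Big\rfloor\ \text{ if $U$ is $(\mathcal D,h)$-evasive},\qquad \dim U\le\Big\lfloor \frac{mn}{h+1}\Big\rfloor\ \text{ if $U$ is $h$-scattered}.\tag{1}$$
For $h=1$ both are the Blokhuis–Lavrauw bound [BL].

### Best previous results

**The case $a\mid mn$.** Gruica, Ravagnani, Sheekey and Zullo [GRSZ, Cor. 4.1] attain the first bound when $a\mid n$ and $m\ge h+3$, and in one further family. Giannoni and Neri [GN] attain the second bound, and hence by duality the first, when $h\le m-2$ and
$$n\ge \frac{a}{\gcd(a,m)}\big(h(m-h-2)+1\big).$$
The case $h=1$ is settled in [BL, BBL, BGMP, CMPZ1], and the case $(m,h)=(6,2)$ in [BGGMN]. The extension of [GN] in [Gi] also assumes that the bound is an integer before rounding.

**The case $a\nmid mn$.** Giannoni and Neri ask whether the second bound can be attained. They attain it for large $n$ if $(m-a)\mid a$, and in certain further residue classes of $n$. For $h=1$ and $mn$ odd, the case $m=3$ is elementary, and examples with $m=5$ are known for certain $q$ [BCMT, LLMT]. I know of no earlier example with $m\ge7$.

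**Arbitrary spreads.** Put
$$k^*=\frac{hm(n-1)}{h+1}+h+1.$$
If $q^{a}\ge64$, every $m$-spread has an evasive subspace of dimension $\lfloor k^*\rfloor-1$ [GRSZ, Prop. 4.15]. For $h=1$ see also [BL].

### New results

Let $\mathcal R$ be a set of representatives for the $a$-dimensional subspaces of $L$ modulo multiplication by $L^*$. For $\Lambda\in\mathcal R$, the set $E_\Lambda=\{c\in L:c\Lambda\subseteq\Lambda\}$ is a subfield of $L$. Write $Q_\Lambda=|E_\Lambda|$.

**Theorem 1.** For all $q$, $m$ and $h$, both bounds in (1) are attained for every sufficiently large $n$.

More precisely, fix $d\in\{0,\dots,h\}$ and let $n\to\infty$ through values for which $(hN-d)/a$ is an integer. Among the subspaces of this dimension, the proportion that are $(\mathcal D,h)$-evasive tends to
$$\prod_{\Lambda\in\mathcal R}\ \prod_{i\ge1}\big(1-q^{-d}Q_\Lambda^{-i}\big)>0.$$
The same statement holds for $h$-scattered subspaces, with $(N-d)/a$ in place of $(hN-d)/a$.

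For $(q,m,h,d)=(2,5,1,1)$ the limit is about $0.064$. The experiment in [GRSZ, Fig. 2], with $n=5$ and dimension $12$, gave about $0.063$.

**Theorem 2.** Let $q$ be any prime power.

1. If $\gcd(m,h+1)=1$ and $n\ge2(h+1)^2m$, then both bounds in (1) are attained by explicit subspaces.
2. For every $m\ge2$ and $n\ge6m$, the largest dimension of a scattered subspace of $\mathbb F_{q^m}^n$ is $\lfloor mn/2\rfloor$.

**Theorem 3.** There is an absolute constant $C$ such that the following hold.

1. If $n\ge2$ and $m\ge Ca^2$, then for every $q$ every $m$-spread $\mathcal A$ of $X$ has an $(\mathcal A,h)$-evasive subspace of dimension
$$\Big\lfloor k^*+\frac1a\log_q\frac{m}{Ca^2}\Big\rfloor .$$
2. Let $n\ge3$, and suppose that $h\ge2$ or $n$ is odd. If $t$ is a positive integer with $q^t>320N^4\ln q$, then some $m$-spread $\mathcal A$ has no $(\mathcal A,h)$-evasive subspace of dimension $\lfloor k^*\rfloor+t$.

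So when both parts apply and $q/\ln q>320N^4$, the largest dimension that can be guaranteed for every spread is exactly $\lfloor k^*\rfloor$.

## 2. A rank criterion

Let $\Phi:V\to L^n$ be $F$-linear, with $\dim V=k$. For an $a$-dimensional subspace $\Lambda\le L$, define
$$\Phi_\Lambda:\Lambda\otimes_FV\to L^n,\qquad \lambda\otimes v\mapsto\lambda\Phi(v).$$
Call $\Phi$ *regular* if every $\Phi_\Lambda$ has rank $\min(ak,N)$.

**Lemma 4.**

1. If $k=\lceil N/a\rceil$ and $\Phi$ is regular, then $U=\{x\in X:\operatorname{Tr}(x\cdot\Phi(v))=0\text{ for all }v\}$ is $(\mathcal D,h)$-evasive of dimension $\lfloor hN/a\rfloor$.
2. If $k=\lfloor N/a\rfloor$ and $n\ge a$, then $\Phi$ is regular if and only if $\Phi(V)$ is $h$-scattered of dimension $k$.

Part 2 is also [GN, Prop. 2.3].

*Proof.* (1) If $\Lambda x\subseteq U$, then $x$ is orthogonal to $\operatorname{im}\Phi_\Lambda=X$, so $x=0$. Hence $U$ is evasive. Its dimension is at least $N-k=\lfloor hN/a\rfloor$, and equality follows from (1).

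(2) Elements of $\Lambda\otimes V$ have tensor rank at most $a$, and any $a$ elements of $L$ lie in some $\Lambda$. So all $\Phi_\Lambda$ are injective if and only if $\Phi$ maps any $a$ independent vectors to $L$-independent vectors. This says that $\Phi$ is injective and that $\Phi(V)$ satisfies the required intersection condition. In that case the $L$-span of $\Phi(V)$ has $F$-dimension at least $ak>N-m$, so it is $X$. ∎

## 3. The explicit construction

Write $x^{[j]}=x^{q^j}$ for $j\in\mathbb Z$. We use Moore's criterion: if $\lambda_1,\dots,\lambda_a$ are $F$-independent elements of a finite extension of $F$, then the matrix $(\lambda_i^{[j]})$, with $j$ running over $a$ consecutive integers, is invertible.

Given an independent tuple $\lambda=(\lambda_1,\dots,\lambda_a)$ in $L$, put
$$\mu_j(\mathbf x)=\sum_{i=1}^a\lambda_ix_i^{[j]}\qquad(\mathbf x\in L^a).$$
Since $\mu_j(\mathbf x)^{[-j]}=\lambda^{[-j]}\cdot\mathbf x$, Moore's criterion shows that
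$$(\mu_0,\dots,\mu_{a-1}):L^a\to L^a\ \text{ is bijective.}\tag{2}$$

**Lemma 5.** Suppose $\gcd(a,m)=1$. There is $y\in L^*$, depending only on $\lambda$, with the following property. If $\mu_1(\mathbf x)=\dots=\mu_{a-1}(\mathbf x)=0$ and $v=\mu_0(\mathbf x)/y$, then
$$\mu_0(\mathbf x)+(-1)^a\mu_a(\mathbf x)=y\,(v-v^{[a]}).$$

*Proof.* Let $\Delta=\det(\lambda,\lambda^{[-1]},\dots,\lambda^{[1-a]})\ne0$. Define $\mathbf e\in L^a$ by
$$\mathbf w\cdot\mathbf e=\det(\mathbf w,\lambda^{[-1]},\dots,\lambda^{[1-a]})\qquad\text{for all }\mathbf w\in L^a.$$
The solutions of $\mu_1=\dots=\mu_{a-1}=0$ form the line $L\mathbf e$. Moreover
$$\mu_0(\mathbf e)=\Delta,\qquad \mu_a(\mathbf e)^{[-a]}=\lambda^{[-a]}\cdot\mathbf e=(-1)^{a-1}\Delta^{[-1]}.$$
Thus for $\mathbf x\in L\mathbf e$ and $u=\mu_0(\mathbf x)$,
$$\mu_0(\mathbf x)+(-1)^a\mu_a(\mathbf x)=u-u^{[a]}\,\Delta^{[a-1]}/\Delta^{[a]}.$$
The element $\Delta^{[a]}/\Delta^{[a-1]}$ is a $(q-1)$-th power in $L^*$, and $\gcd(q^a-1,q^m-1)=q-1$. So it equals $y^{[a]}/y$ for some $y\in L^*$. Substitute $u=yv$. ∎

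Assume now that $\gcd(a,m)=1$. Fix integers $b\ge1$ and $c\ge m$, and put $r=ac$. Let $K=\mathbb F_{q^c}$ and choose any $F$-linear injection $\iota:L\to K$. Define the $F$-bilinear map
$$\beta:L\times K\to K^a\cong F^r,\qquad \beta(\lambda,z)=\big(\iota(\lambda)^{[j]}z\big)_{0\le j<a}.$$
By nondegeneracy of the trace form, its $r$ coordinates have the form $\operatorname{Tr}(\lambda\,\xi_l(z))$ for $F$-linear maps $\xi_1,\dots,\xi_r:K\to L$. Choose $\gamma_1,\dots,\gamma_r\in L^b$ whose $F$-span has dimension $\min(r,mb)$.

Define $\Phi:L^r\times K\to(L^a)^r\times L^b$ by
$$\Phi(x_1,\dots,x_r,z)=\Big(\big(x_l+(-1)^ax_l^{[a]}+\xi_l(z),\ x_l^{[1]},\dots,x_l^{[a-1]}\big)_{1\le l\le r},\ \ \sum_{l=1}^r x_l\gamma_l\Big).$$
Its parameters are
$$k_1=amc+c,\qquad n_1=a^2c+b,\qquad\text{so that}\qquad ak_1-mn_1=ac-mb.\tag{3}$$

Each block has the shape of a twisted Gabidulin code [Sh], but with a twist that is forbidden there. The resulting failure is one-dimensional for every $\Lambda$. We exploit this to impose conditions that are only $F$-linear.

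**Proposition 6.** The map $\Phi$ is regular.

*Proof.* Let $\lambda_1,\dots,\lambda_a$ be a basis of $\Lambda$, and take $y$ from Lemma 5. An element of $\ker\Phi_\Lambda$ is a solution of
$$\sum_{i=1}^a\lambda_i\,\Phi(x_{1i},\dots,x_{ri},z_i)=0.$$
Put $\mathbf x_l=(x_{l1},\dots,x_{la})$ and $v_l=\mu_0(\mathbf x_l)/y$. The last $a-1$ coordinates of block $l$ give $\mu_1(\mathbf x_l)=\dots=\mu_{a-1}(\mathbf x_l)=0$. By Lemma 5, the first coordinate gives
$$v_l-v_l^{[a]}+\sum_i\frac{\lambda_i}{y}\,\xi_l(z_i)=0.\tag{4}$$

Taking traces in (4) for all $l$ gives $\sum_i\beta(\lambda_i/y,z_i)=0$. That is,
$$\sum_i\iota(\lambda_i/y)^{[j]}z_i=0\qquad(0\le j<a).$$
The elements $\iota(\lambda_i/y)$ are $F$-independent, so all $z_i=0$ by Moore's criterion.

Now (4) gives $v_l=v_l^{[a]}$, so $v_l\in F$ because $\gcd(a,m)=1$. The final $b$ coordinates give $\sum_lv_l\gamma_l=0$. By (2), $v_l$ determines $\mathbf x_l$. Hence $\ker\Phi_\Lambda$ embeds in the space of $F$-linear relations among the $\gamma_l$. By (3), that space has dimension $\max(0,ak_1-mn_1)$. So $\Phi_\Lambda$ has maximal rank. ∎

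**Proof of Theorem 2.** By (2), for the map $x\mapsto(x,x^{[1]},\dots,x^{[a-1]})$ from $L$ to $L^a$, every $\Phi_\Lambda$ is bijective. Taking a direct sum with this map therefore preserves regularity. It replaces $(k,n)$ by $(k+m,n+a)$.

(1) Choose $b\equiv n\pmod a$ with $a\le b\le2a-1$. Let $c$ be $\lfloor mb/a\rfloor$ or $\lceil mb/a\rceil$. Then $m\le c\le2m-1$, so $n_1\le2a^2m\le n$, and $n_1\equiv n\pmod a$. By (3), $k_1$ equals $\lfloor mn_1/a\rfloor$ or $\lceil mn_1/a\rceil$, respectively. Take direct sums to reach $n$, and apply Lemma 4.

(2) For $mn$ even this is known [BL, BBL, BGMP, CMPZ1]. For $mn$ odd, take $a=2$, $b=3$ and $c=(3m-1)/2$. Then $n_1=6m+1\le n$, and we conclude in the same way by Lemma 4(2). ∎

## 4. Proof of Theorem 1

We use the method of moments, as in the study of random cokernels [Wo]. We define random $E_\Lambda$-spaces $H_\Lambda$, for $\Lambda\in\mathcal R$, in two models.

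* **Evasive model.** Let $k=(N+d)/a$, let $\psi:X\to F^k$ be a uniformly random linear map, and put $H_\Lambda=\{x\in X:\psi(\Lambda x)=0\}$. Then $\ker\psi$ is evasive if and only if all $H_\Lambda$ vanish.
* **Scattered model.** Let $k=(N-d)/a$, let $G\in L^{n\times k}$ be uniformly random, and put $H_\Lambda=\{x\in\Lambda^k:Gx=0\}$. By Lemma 4(2), $GF^k$ is $h$-scattered of dimension $k$ if and only if all $H_\Lambda$ vanish.

In each model the subspace has the intended dimension with probability tending to $1$, and conditionally on this it is uniformly distributed. So it suffices to find the limiting probability that all $H_\Lambda$ vanish.

### Joint moments

Fix $\Lambda_1,\dots,\Lambda_s\in\mathcal R$, with repetitions allowed. Call a tuple $(x_1,\dots,x_s)$ *admissible* if, for each $\Lambda$, the $x_i$ with $\Lambda_i=\Lambda$ are $E_\Lambda$-independent.

**Claim.** The expected number of admissible tuples with all $x_i\in H_{\Lambda_i}$ tends to $q^{-ds}$.

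First consider $L$-independent tuples, which are all admissible. In the evasive model there are $(1+o(1))q^{Ns}$ candidates, each occurring with probability $q^{-aks}$. In the scattered model there are $(1+o(1))q^{aks}$ candidates, each occurring with probability $q^{-Ns}$. Both totals tend to $q^{-ds}$.

Next consider admissible tuples of $L$-rank $\rho<s$. Fix a set $I$ of $\rho$ indices giving an $L$-basis, and fix the coefficients that express the other vectors in this basis. The number of such choices is independent of $n$.

Take $j\notin I$ and write $x_j=\sum_{i\in I}c_ix_i$. By admissibility, there is $i$ with $c_i\ne0$ such that $\Lambda_i\ne\Lambda_j$ or $c_i\notin E_{\Lambda_j}$. For this $i$,
$$c_i\Lambda_j\not\subseteq\Lambda_i\qquad\text{and}\qquad c_i\Lambda_i\not\subseteq\Lambda_j.\tag{5}$$

In the evasive model, (5) gives $\Lambda_jx_j\not\subseteq\bigoplus_{i\in I}\Lambda_ix_i$. So $\psi$ must vanish on a space of dimension at least $a\rho+1$. These tuples contribute at most $q^{N\rho}q^{-k(a\rho+1)}\le q^{-k}$.

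In the scattered model, (5) shows that the condition $\sum_{i\in I} c_i\lambda_i\in\Lambda_j$ defines a proper subspace of $\prod_{i\in I}\Lambda_i$. This condition must hold in each of the $k$ coordinates. These tuples contribute at most $q^{(a\rho-1)k}q^{-N\rho}\le q^{-k}$. Since $k\to\infty$, the claim follows.

### Inversion

Put $r_\Lambda=\dim_{E_\Lambda}H_\Lambda$ and, writing $Q=Q_\Lambda$,
$$Z_{\Lambda,e}=Q^{\binom e2}\binom{r_\Lambda}{e}_Q,\qquad \tau_{\Lambda,e}=\frac{q^{-de}}{\prod_{i=1}^e(Q^i-1)}.$$
Each $e$-dimensional $E_\Lambda$-space has $Q^{\binom e2}\prod_{i=1}^e(Q^i-1)$ ordered bases. So the claim gives, for any fixed integers $e_\Lambda\ge0$,
$$\mathbb E\prod_\Lambda Z_{\Lambda,e_\Lambda}\longrightarrow\prod_\Lambda\tau_{\Lambda,e_\Lambda}.\tag{6}$$

Let $B_{\Lambda,J}=\sum_{e=0}^J(-1)^eZ_{\Lambda,e}$. This equals $1$ if $r_\Lambda=0$. Otherwise the identity $\binom re_Q=\binom{r-1}{e-1}_Q+Q^e\binom{r-1}e_Q$ makes the sum telescope to $(-1)^JQ^{\binom{J+1}2}\binom{r_\Lambda-1}J_Q$. Hence $|B_{\Lambda,J}-\mathbf 1_{r_\Lambda=0}|\le Z_{\Lambda,J+1}$, and
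$$\Big|\prod_\Lambda B_{\Lambda,J}-\prod_\Lambda\mathbf 1_{r_\Lambda=0}\Big|\le\prod_\Lambda(1+Z_{\Lambda,J+1})-1.$$

Take expectations, let $n\to\infty$ using (6), and then let $J\to\infty$. Since $\tau_{\Lambda,J+1}\to0$,
$$\Pr(\text{all }H_\Lambda=0)\longrightarrow\prod_\Lambda\sum_{e\ge0}(-1)^e\tau_{\Lambda,e}=\prod_\Lambda\prod_{i\ge1}(1-q^{-d}Q_\Lambda^{-i}),$$
where the last step is Euler's identity. The limit is positive. Rounding in (1) produces only the finitely many values $d=0,\dots,h$, so both bounds are attained for all large $n$. ∎

## 5. Proof of Theorem 3(1)

We use truncated inclusion–exclusion. This idea has also been used to improve the Gilbert–Varshamov bound for linear codes [YZ].

Let $k$ be the stated dimension. Put $M=m/a^2\ge C$ and $\theta=a(k-k^*)$, so that $q^\theta\le M/C$. Let $J$ be the largest odd integer not exceeding $M/8$. For large $C$,
$$k\ge \frac m2,\qquad N-m-k=\frac{N-m-\theta}{a}-a\ge\frac{3aM}4,\qquad J\ge \frac M{16}.\tag{7}$$

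Let $\phi:F^k\to X$ be a uniformly random linear map. Call an $a$-dimensional subspace $T\le F^k$ *bad* if $\phi$ maps it injectively into a spread element. If $\phi$ is injective and nothing is bad, then $\phi(F^k)$ is the required subspace. The expected number of bad subspaces is
$$\mu\le\binom ka_q|\mathcal A|\,q^{-a(N-m)}\le8q^\theta\le8M/C.$$

Call a set of subspaces *independent* if its sum is direct. Call an independent set of bad subspaces *obstructed* if another bad subspace meets its sum nontrivially. Let $I_j$ count the independent $j$-sets of bad subspaces, and let $I_j'$ count the obstructed ones. Then
$$\mathbf 1_{\text{nothing is bad}}\ \ge\ \sum_{j=0}^J(-1)^jI_j-\sum_{j=0}^JI_j'.\tag{8}$$
This is clear if nothing is bad. If $T_0$ is bad, then adding or removing $T_0$ maps the unobstructed sets of even size below $J$ injectively to independent sets of odd size at most $J$. So the right side is at most $0$.

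The restrictions of $\phi$ to independent subspaces are independent random maps. Also, $ja$ random vectors of $F^k$ are dependent with probability at most $q^{ja-k}$. Hence for $j\le J$,
$$(1-2^{-M})\frac{\mu^j}{j!}\le\mathbb EI_j\le\frac{\mu^j}{j!}.\tag{9}$$

We next show that
$$\mathbb EI_j'\le5\cdot2^{-M}\,\mathbb EI_j.\tag{10}$$
Condition on independent subspaces $T_1,\dots,T_j$ being bad, and let $W$ be their sum. The maps $\phi|_{T_l}$ are then independent. Each is a uniform injection into a uniform spread element $S_l$. Suppose another bad subspace $T$ meets $W$ nontrivially.

*Case $T\not\le W$.* There are $x\in W$ and $y\notin W$ such that $\phi(x)\ne0$ and $\phi(y)$ lies in the spread element of $\phi(x)$. By (7), the probability that such a pair exists is at most $q^{ja+k}q^{m-N}\le2^{-M}$.

*Case $T\le W$.* Since the sum is direct and $T$ is none of the $T_l$, there is $x\in T$ lying in no $T_l$. Choose $y\in T$ independent of $x$. Fix such a pair, with components $x_l,y_l\in T_l$. We bound the probability that $\phi(x)$ and $\phi(y)$ are nonzero and lie in one spread element.

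* Suppose $x_l,y_l$ are independent for some $l$. Since $x$ has another nonzero component, $\Pr(\phi(x)\in S_l)\le q^m/(q^N-1)$. Now condition on $\phi(x_l)$ and on all the other restrictions. This determines $S_l$ and $\phi(x)$. If $\phi(x)\notin S_l$, the spread element of $\phi(x)$ meets each coset of $S_l$ at most once. So at most one of the $q^m-q$ equally likely values of $\phi(y_l)$ works.
* Otherwise $x_l=\alpha_lu_l$ and $y_l=\beta_lu_l$ with $u_l\in T_l\setminus\{0\}$, and the vectors $(\alpha_l)$ and $(\beta_l)$ are independent. The $\phi(u_l)$ are independent and uniform on $X\setminus\{0\}$. So $(\phi(x),\phi(y))$ takes each value with probability at most $(q^N-1)^{-2}$. The probability in question is at most $q^m/(q^N-1)$.

In both situations the probability is at most $4q^{-m}$. Summing over the pairs gives at most $4q^{2ja-m}\le4\cdot2^{-M}$. This proves (10).

Finally, $\phi$ fails to be injective with probability at most $q^{k-N}\le2^{-M}$. For large $C$ we also have
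$$\frac{\mu^{J+1}}{(J+1)!}\le\Big(\frac{128e}{C}\Big)^{M/16}\le2^{-M}.$$
By (8)–(10), the probability of success is at least $e^{-\mu}-8\cdot2^{-M}e^{\mu}$. This is positive for large $C$, because $\mu\le8M/C$ and $M\ge C$. ∎

## 6. Proof of Theorem 3(2)

Put $k=\lfloor k^*\rfloor+t$, $\theta=a(k-k^*)$ and $\Omega=hm-a^2$. Then $\theta$ is a positive integer, $\lceil\theta/a\rceil=t$, and $\theta-\Omega=ak-hN$. If $\theta>\Omega$, the Desarguesian spread works by (1). So assume $\theta\le\Omega$.

### A random spread

Let $\mathcal A_1=\{L\}$. Suppose a spread $\mathcal A_{i-1}$ of $L^{i-1}$ is given. For each $B\in\mathcal A_{i-1}$ fix an $F$-isomorphism $\iota_B:B\to L$. Choose $f_B\in\operatorname{Hom}_F(B,L)$ and $g_B\in\mathrm{GL}_F(L)$ uniformly, with all choices independent. The $q^m$ *children* of $B$ are
$$B_y=\{(x,\ f_B(x)+g_B(y\,\iota_B(x))):x\in B\}\qquad(y\in L).$$
All these children, together with $0\times L$, form a spread $\mathcal A_i$ of $L^i$.

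Fix a $k$-dimensional subspace $U$. We show that it is $(\mathcal A_n,h)$-evasive with probability at most $nq^{-2N^2}$. There are at most $q^{N^2}$ choices of $U$, so this suffices.

Let $U_i$ be the projection of $U$ to the first $i$ coordinates. Let $c_i$ be the codimension in $L$ of $D_i=\{x:(0,x)\in U_i\}$, so that $\sum c_i=N-k$. The *weight* of $B\in\mathcal A_i$ is $\dim(B\cap U_i)$.

For $B\in\mathcal A_{i-1}$, the weight of $B_y$ is the nullity of
$$A_y:B\cap U_{i-1}\to L/D_i,\qquad x\mapsto f_B(x)+g_B(y\,\iota_B(x))-u(x),$$
where $u(x)\in L/D_i$ is determined by $(x,u(x))\in U_i$. In particular, passing to a child lowers the weight by at most $c_i$.

### Choice of a starting level

Put $P_j=\sum_{l\ge j}(m-ac_l)$. Then $P_{n+1}=0$ and $P_1=\theta-\Omega$. Call $j\le n$ *good* if $j=n$ or $c_j+c_{j+1}\le m-h$. If $j$ is not good, then
$$P_j-P_{j+2}\le2m-a(m-h+1)=-(a-2)(m-a)\le0.\tag{11}$$

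Some odd index is good. Otherwise $n$ is even, so $h\ge2$ and $n\ge4$, and $k\le\frac n2(m+h-1)$. But for such $h$ and $n$, the quantity $k^*-\frac n2(m+h-1)$ is nondecreasing in $m$ and equals $1$ at $m=a$. This contradicts $k>k^*$.

Choose a good $j$ with $P_j$ maximal. By (11), $P_j\ge P_1$, and $P_i\le\max(P_j,0)$ for all $i$. Therefore
$$\Theta_i:=\Omega+P_j-P_{i+1}\ \ge\ \theta\qquad(j\le i\le n).\tag{12}$$
If $j=n$, then $a(m-c_n-a)=\Theta_n>0$. So $0\times L$ has weight greater than $a$, and $U$ is not evasive. Assume from now on that $j<n$.

A *state* $(w,\beta)$ at level $i$ is a pair of integers $w\ge a$ and $\beta\ge0$ such that $\beta+a(w-a)\ge\Theta_i$ and at least $\kappa q^\beta$ elements of $\mathcal A_i$ have weight at least $w$. The coefficient $\kappa$ starts at $1/m$ and will stay at least $1/(8m)$. A state at level $n$ shows that $U$ is not evasive.

### The first state

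Put $w_0=m-c_j-c_{j+1}\ge h$, so that $\Theta_{j+1}=m+a(w_0-a)$. The space $0\times L^2\le L^{j+1}$ meets $U_{j+1}$ in dimension $m+w_0$. It is partitioned by $q^m+1$ elements of $\mathcal A_{j+1}$, each of weight at least $w_0$. If $w_0\ge a$, we have the state $(w_0,m)$.

If $w_0=h$, counting vectors in these elements gives
$$\sum_B\big(q^{\operatorname{wt}B}-q^h\big)=q^m-q^h.$$
So for some $w\in[a,m]$, at least $q^{m-w}/m$ of them have weight $w$. Since $m-w+a(w-a)\ge m-a$, we have the state $(w,m-w)$. Call this the *special start*.

### Passing from level $i$ to level $i+1$

Let $c=c_{i+1}$. If $w-c\ge a$, then $(w-c,\beta+m)$ is a state at the next level, with the same $\kappa$.

Suppose instead that $w-c<a$. We call this a *random step*, and aim for the state $(a,\beta')$ with
$$\beta'=\beta+m-a(c-w+a)\ \ge\ \Theta_{i+1}\ \ge\ \theta\ \ge\ t.$$

We first check that $\beta\ge t$. After a nonrandom step or the nonspecial start, $\beta\ge m>\theta/a$. After a random step, $\beta\ge\theta$. After the special start, (12) gives $2m-a-ac\ge\theta$, so
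$$\beta=m-w\ge m-c-a+1\ge\frac{(a-2)(m-a)+\theta}{a}\ge\frac\theta a.$$
In each case $\beta\ge\lceil\theta/a\rceil=t$.

There are $R\ge\kappa q^\beta$ elements $B$ of weight at least $w$. In each, fix a $w$-dimensional subspace $W\le B\cap U_i$. Let $Z_B$ count the $y$ for which $A_y|_W$ has nullity at least $a$. Given $\mathcal A_i$, the $Z_B$ are independent.

Each $A_y|_W$ is a uniform linear map. Counting maps with an $a$-dimensional kernel, and using $\prod_{l\ge1}(1-q^{-l})>1/4$, gives
$$\nu:=\mathbb EZ_B\ge\tfrac14\,q^{m-a(c-w+a)}.$$
The factor $\frac14$ is not needed if $w=a$.

For $y\ne y'$, the difference $(A_{y'}-A_y)|_W$ is independent of $A_y|_W$. It is the reduction modulo $D_{i+1}$ of a uniform injection $W\to L$. More than a quarter of all linear maps $W\to L$ are injective, so $\mathbb EZ_B^2\le\nu+4\nu^2$.

Independent nonnegative random variables satisfy, by [Ma],
$$\Pr\Big(\sum Z_B\le\sum\mathbb EZ_B-\delta\Big)\le\exp\Big(-\frac{\delta^2}{2\sum\mathbb EZ_B^2}\Big)\qquad(\delta>0).$$
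Hence $\sum Z_B\ge(1-\frac1{2n})R\nu$, except with probability at most
$$\exp\big(-\min(R,R\nu)/(40n^2)\big).$$
Outside this exceptional event we obtain the state $(a,\beta')$.

Each random step multiplies $\kappa$ by $1-\frac1{2n}$. Only the first can also cost the factor $\frac14$, since afterwards $w=a$. Thus $\kappa\ge1/(8m)$ throughout, and $\min(R,R\nu)\ge q^t/(8m)$. The total failure probability is at most
$$n\exp\Big(-\frac{q^t}{320mn^2}\Big)\le nq^{-2N^2}.\qquad∎$$

## 7. What remains open

The threshold for $n$ in Theorem 1 may depend on $q$. Theorem 2 removes this dependence when $\gcd(m,h+1)=1$. For $mn$ odd and $3\le n<6m$ we do not determine the largest scattered dimension. For $n=3$ and large $m$, Theorem 3 gives the lower bound $m+\frac12\log_qm-O(1)$. Theorem 3(2) does not cover $n=2$, or $h=1$ with $n$ even.
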